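\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{tr}[theorem]{Theorem}
\newtheorem{pr}[theorem]{Proposition}

\begin{document}

\title{Short proofs for almost-simple algebraic supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the criterion of Bouarroudj and Zubkov for an algebraic supergroup in odd characteristic to be almost-simple in the strong sense, and deduce their reduction theorem from a single quotient construction. We also obtain their two exceptional supergroups, in characteristics $3$ and $5$, without tables of structure constants.
\end{abstract}
\maketitle

\section*{Introduction}

The aim of this note is to simplify the structure theory of almost-simple supergroups developed by Bouarroudj and Zubkov in \cite{bz}. In their terminology, a smooth connected noncommutative supergroup is \emph{SAPS} if all its proper normal supersubgroups are finite. It is \emph{SAS}, or \emph{almost-simple in the strong sense}, if it is also semisimple.

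The central result of \cite{bz} is Proposition 2.7 there. Let $\mathbb{G}$ be a smooth connected non-solvable supergroup in odd characteristic, let $G$ be its even part, and let $V$ be the odd component of its Lie superalgebra. Then $\mathbb{G}$ is SAPS exactly when $G$ is SAPS and $V$ has no nonzero trivial quotient. It is SAS exactly when, in addition, the bracket on $V$ is nondegenerate.

The original proof first studies how these properties behave under finite quotients and extensions. It then passes to the quotient by the Frobenius kernel and transports normality, solvability and semisimplicity between $G$ and its Frobenius twist. It also uses the solvability theorem \cite[Corollary 6.4]{mz}. Our proof (Theorem \ref{criterion}) needs none of these steps: we write down three normal subpairs of $(G,V)$ and read off the three conditions. The Frobenius kernel and two of these subpairs already occur in \cite{bz}. The saving comes from attaching the third subpair directly to an arbitrary normal subgroup of $G$, and from finding the solvable radical explicitly.

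The theory built on this criterion ends with a reduction theorem \cite[Theorem 2.31]{bz}, whose proof treats each possible lattice of ideals of $\mathrm{Lie}(G)$ separately and follows the isogeny type of each quotient. In Theorem \ref{reduction} we use quotients of the same kind, but one construction and one dimension count replace all the cases. The required description of the ideals of $\mathrm{Lie}(G)$ is classical \cite{hog}, and we include a short uniform proof.

The remaining two theorems of \cite{bz}, numbered 2.25 and 4.3, concern highest weight odd components for $\mathrm{SL}_2$ and a $10|12$-dimensional supergroup in characteristic $5$. Their proofs use good filtrations and explicit formulas for brackets or root subgroup actions. They also quote a cohomology computation and the existence of the Lie superalgebra $\mathfrak{brj}(2;5)$ (see \cite{bgl1, bgl2}, and \cite{eld2} for an explicit model). We work instead with the bracket of a highest and a lowest weight vector. The idea of testing the Jacobi identity on such a pair is not new; Elduque applied it to spin modules in \cite{eld1}. Zubkov \cite{zub} has since classified the reductive supergroups with even part $\mathrm{SL}_2$ and arbitrary odd component.

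All four results are proved at full strength, and no statement from \cite{bz} or \cite{zub} is used. The results belong to \cite{bz}; our contribution is the proofs.

\section{Basic definitions and results}

The ground field $\Bbbk$ is algebraically closed of characteristic $p>2$. In Section 3 we also allow $p=0$. All (super)groups are affine algebraic (super)group schemes. For a supergroup $\mathbb{G}$ we write
\[G=\mathbb{G}_{ev},\qquad \mathfrak{G}=\mathrm{Lie}(\mathbb{G}),\qquad \mathfrak{g}=\mathfrak{G}_{\bar 0},\qquad V=\mathfrak{G}_{\bar 1}.\]
A supergroup is \emph{semisimple} if it has no nontrivial smooth connected solvable normal supersubgroup. It is \emph{split} if $[V,V]=0$.

A \emph{Harish-Chandra pair} consists of an algebraic group $G$, a finite-dimensional $G$-module $V$, and a symmetric $G$-equivariant bilinear bracket $V\times V\to\mathfrak{g}$ such that $[v,v]v=0$ for all $v\in V$. We use the following results of Masuoka \cite{mas}, in the form given in \cite[Section 3]{mz}.

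The functor $\mathbb{G}\mapsto(G,V)$ is an equivalence between supergroups and Harish-Chandra pairs, and we identify a supergroup with its pair. A supergroup is finite, smooth or connected exactly when its even part is. It is commutative if its even part is trivial. The normal supersubgroups of $(G,V)$ are the pairs $(N,W)$, where $N\unlhd G$ and $W$ is a $G$-submodule of $V$, such that
\begin{equation}\label{normal}
N \text{ acts trivially on } V/W, \qquad [V,W]\subseteq\mathrm{Lie}(N).
\end{equation}
The quotient is $(G/N,V/W)$, with the induced bracket taking values in $\mathfrak{g}/\mathrm{Lie}(N)\subseteq\mathrm{Lie}(G/N)$.

The Frobenius kernel $G_1$ is a finite normal subgroup of $G$ with Lie algebra $\mathfrak{g}$. Each restricted subalgebra $\mathfrak{n}\subseteq\mathfrak{g}$ is the Lie algebra of a unique subgroup $N\leq G_1$. This subgroup is normal in $G$ if $\mathfrak{n}$ is $G$-stable, and it acts trivially on a $G$-module exactly when $\mathfrak{n}$ does (see \cite[II, \S 7]{dg}).

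\begin{lm}\label{line}
Let $0\neq z\in\mathfrak{g}$ and $[v,w]=\langle v,w\rangle z$, where $\langle\ ,\ \rangle$ is a nonzero symmetric form on a $G$-module $V$. Then $[v,v]v=0$ for all $v$ if and only if $zV=0$.
\end{lm}
\begin{proof}
We have $[v,v]v=\langle v,v\rangle zv$, and the vectors with $\langle v,v\rangle\neq0$ are dense in $V$.
\end{proof}

Let $G$ be an ordinary SAPS-group. Its derived subgroup is nontrivial, smooth, connected and normal, so it equals $G$. Hence the radical of $G$ is proper, so finite, so trivial. Thus for ordinary groups SAPS and SAS both mean \emph{almost-simple} in the usual sense. Since such a group is perfect, its quotient by a finite normal subgroup is again almost-simple.

\section{The structure of SAPS and SAS-supergroups}

\subsection{The criterion}

Let $(G-1)V$ be the smallest submodule of $V$ such that $G$ acts trivially on the quotient. Put $V^{\perp}=\{w\in V\mid [V,w]=0\}$. This is a submodule, so $V^\perp=0$ exactly when no nonzero submodule $W$ satisfies $[V,W]=0$.

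\begin{tr}\label{criterion}
Let $\mathbb{G}$ be smooth, connected and not solvable. Then:
\begin{enumerate}
\item $\mathbb{G}$ is SAPS if and only if $G$ is almost-simple and $(G-1)V=V$;
\item $\mathbb{G}$ is SAS if and only if $G$ is almost-simple, $(G-1)V=V$ and $V^\perp=0$.
\end{enumerate}
\end{tr}
\begin{proof}
By \eqref{normal}, the following pairs are normal in $\mathbb{G}$, where $N$ is any normal subgroup of $G$:
\[(G,(G-1)V),\qquad (NG_1,V),\qquad (1,V^\perp).\]
Since $\mathbb{G}$ is not commutative, $G$ is nontrivial, and hence infinite.

(1) Let $\mathbb{G}$ be SAPS. The first pair is infinite, so $(G-1)V=V$. If $N$ is infinite, then so is the second pair, and $NG_1=G$. This gives $\dim N=\dim G$, so $N=G$ because $G$ is smooth and connected.

It remains to exclude the case that $G$ is commutative. Such a $G$ contains $\mathrm{G}_a$ or $\mathrm{G}_m$, and so coincides with it. Then $\dim\mathfrak{g}=1$, and by Lemma \ref{line} either $[V,V]=0$ or $\mathfrak{g}V=0$. Accordingly,
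\[1\leq(1,V)\leq\mathbb{G}\qquad\text{or}\qquad 1\leq(G_1,0)\leq(G_1,V)\leq\mathbb{G}\]
is a normal series with commutative factors, contrary to the hypothesis.

Conversely, let $G$ be almost-simple and $(G-1)V=V$. If $(N,W)$ is normal and infinite, then $N=G$, and \eqref{normal} gives $W=V$.

(2) By (1) we may assume that $\mathbb{G}$ is SAPS. A smooth connected solvable normal pair $(N,W)$ is proper, hence finite. So $N=1$, and $W\subseteq V^\perp$ by \eqref{normal}. The pair $(1,V^\perp)$ is itself smooth, connected and commutative. Therefore it is the solvable radical of $\mathbb{G}$.
\end{proof}

The hypothesis of non-solvability is automatic if $\mathbb{G}$ is SAS, and also if $G$ is almost-simple.

\subsection{Ideals of the even component}

For an almost-simple group $G$, let $\mathfrak{z}$ be the center of $\mathfrak{g}$ and put $\mathfrak{s}=[\mathfrak{g},\mathfrak{g}]$. Fix a maximal torus $T$ with Lie algebra $\mathfrak{t}$ and root system $\Delta$. Choose root vectors $x_\alpha$ so that $h_\alpha=[x_\alpha,x_{-\alpha}]$ is the differential of the coroot $\alpha^\vee$. We use the same letter for a weight and its differential.

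\emph{In the rest of this section, as in \cite{bz}, type $\mathrm{G}_2$ is excluded when $p=3$.} The next lemma is classical (cf. \cite{hog}).

\begin{lm}\label{ideals}
Every $\mathfrak{s}$-stable subspace of $\mathfrak{g}$ lies in $\mathfrak{z}$ or contains $\mathfrak{s}$. Moreover, $\dim\mathfrak{z}\leq1$ and $\dim\mathfrak{g}/\mathfrak{s}\leq1$, and $\mathfrak{z}\cap\mathfrak{s}=0$ if $\mathfrak{s}\neq\mathfrak{g}$.
\end{lm}
\begin{proof}
Let $\mathfrak{t}_0$ be the span of all $h_\alpha$. Since $\alpha(h_\alpha)=2\neq0$, the centralizer of $\mathfrak{t}_0$ is $\mathfrak{t}$, the center $\mathfrak{z}$ is the common kernel of the roots on $\mathfrak{t}$, and $\mathfrak{s}=\mathfrak{t}_0\oplus\bigoplus_\alpha\Bbbk x_\alpha$.

An $\mathfrak{s}$-stable subspace $\mathfrak{a}$ that lies in $\mathfrak{t}$ is killed by all roots, so it is central. Otherwise $\mathfrak{a}$ contains a $\mathfrak{t}_0$-eigenvector $x=x_\alpha+\sum_{\beta\neq\alpha}c_\beta x_\beta$. If $c_\beta\neq0$, then
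\[\langle\beta,\alpha^\vee\rangle\equiv\langle\alpha,\beta^\vee\rangle\equiv2\pmod p.\]
These two integers are nonzero and have the same sign. If they were positive, one of them would equal $1$, which is impossible. Hence $\langle\beta-2\alpha,\alpha^\vee\rangle\leq-5$ and $\beta-2\alpha\notin\Delta\cup\{0\}$. Thus $\mathfrak{a}$ contains $(\mathrm{ad}\,x_{-\alpha})^2x=-2x_{-\alpha}$.

Together with a root vector $x_\gamma$, the space $\mathfrak{a}$ contains $h_\gamma$. It then contains $x_\delta$ for every root $\delta$ not orthogonal to $\gamma$, because nonzero Cartan integers are prime to $p$. Since $\Delta$ is irreducible, $\mathfrak{a}\supseteq\mathfrak{s}$.

Let $r=\dim\mathfrak{t}$. The odd part of the fundamental group of $\Delta$ is cyclic, so the Cartan matrix has rank at least $r-1$ modulo $p$. Hence the map $\mathfrak{t}\to\Bbbk^r$ given by the simple roots has rank at least $r-1$ on $\mathfrak{t}_0$. Its kernel is $\mathfrak{z}$, and the remaining assertions follow.
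\end{proof}

So every ideal of $\mathfrak{g}$ is one of $0,\mathfrak{z},\mathfrak{s},\mathfrak{g}$. All of them are $G$-stable and restricted; for $\mathfrak{s}$, use $x_\alpha^{[p]}=0$ and $h_\alpha^{[p]}=h_\alpha$. The lemma also yields the four alternatives of \cite{bz}:
\begin{enumerate}
\item[(A1)] $\mathfrak{z}=0$, $\mathfrak{s}=\mathfrak{g}$, and $\mathfrak{g}$ is simple;
\item[(A2)] $\mathfrak{z}\neq0$, $\mathfrak{s}=\mathfrak{g}$, and $\mathfrak{g}/\mathfrak{z}$ is simple;
\item[(A3)] $\mathfrak{z}=0$, and $\mathfrak{s}$ is simple of codimension one;
\item[(A4)] $\mathfrak{z}\neq0$, $\mathfrak{g}=\mathfrak{z}\oplus\mathfrak{s}$, and $\mathfrak{s}$ is simple.
\end{enumerate}

\subsection{The reduction theorem}

\begin{pr}\label{central}
Let $G$ satisfy {\rm(A2)} or {\rm(A4)}, and write $\mathfrak{z}=\Bbbk z$. The SAS-supergroups $(G,V)$ with $[V,V]=\mathfrak{z}$ are exactly those given by $[v,w]=\langle v,w\rangle z$, where:
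\begin{enumerate}
\item $\langle\ ,\ \rangle$ is a nondegenerate invariant symmetric form on a $G$-module $V\neq0$;
\item $zV=0$, that is, the central subgroup $\mu_p$ with Lie algebra $\mathfrak{z}$ acts trivially on $V$;
\item $V^G=0$.
\end{enumerate}
\end{pr}
\begin{proof}
The perfect group $G$ fixes $z$, so the bracket is equivariant exactly when the form is invariant. By Lemma \ref{line}, the identity $[v,v]v=0$ is condition (2). Nondegeneracy means $V^\perp=0$. When it holds, $V\simeq V^*$, so (3) is equivalent to $(G-1)V=V$. Now apply Theorem \ref{criterion}.
\end{proof}

\begin{tr}\label{reduction}
Let $\mathbb{G}$ be a SAS-supergroup with $V\neq0$. It has a normal infinitesimal supersubgroup $\mathbb{H}$ of height at most one (that is, $\mathbb{H}_{ev}\leq G_1$) such that $\mathbb{L}=\mathbb{G}/\mathbb{H}$ is SAS and not purely even, and one of the following holds, where $\mathfrak{L}=\mathrm{Lie}(\mathbb{L})$:
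\begin{enumerate}
\item $\mathbb{L}$ is one of the supergroups of Proposition \ref{central};
\item every nonzero superideal of $\mathfrak{L}$ contains $[\mathfrak{L},\mathfrak{L}]$;
\item $\mathbb{L}_{ev}$ satisfies {\rm(A3)} or {\rm(A4)}, and $[\mathfrak{L}_{\bar1},\mathfrak{L}_{\bar1}]=[\mathfrak{L}_{\bar0},\mathfrak{L}_{\bar0}]$.
\end{enumerate}
\end{tr}
\begin{proof}
By Lemma \ref{ideals}, a SAS-supergroup $\mathbb{L}$ satisfies (1) or (3) as soon as
\begin{equation}\label{proper}
0\neq[\mathfrak{L}_{\bar1},\mathfrak{L}_{\bar1}]\neq\mathfrak{L}_{\bar0}.
\end{equation}
Since $V^\perp=0$, we have $[V,V]\neq0$. So $\mathbb{H}=1$ works if $[V,V]\neq\mathfrak{g}$. It also works if every nonzero superideal contains $\mathfrak{g}$, because such a superideal contains $\mathfrak{g}\oplus\mathfrak{g}V\supseteq[\mathfrak{G},\mathfrak{G}]$.

Assume then that $[V,V]=\mathfrak{g}$ and that $\mathfrak{n}\oplus I$ is a nonzero superideal with even part $\mathfrak{n}\neq\mathfrak{g}$. Here $\mathfrak{n}\neq0$, since otherwise $I\subseteq V^\perp=0$. Let $N\leq G_1$ be the normal subgroup of $G$ with Lie algebra $\mathfrak{n}$, and consider the $G$-submodule
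\[W=\{w\in V\mid[V,w]\subseteq\mathfrak{n}\}.\]
We have $\mathfrak{n}V\subseteq I\subseteq W$, so $\mathbb{H}=(N,W)$ is normal by \eqref{normal}.

The group $G/N$ is almost-simple. The module $V/W$ has no nonzero trivial quotient, and $(V/W)^\perp=0$ by the definition of $W$. By Theorem \ref{criterion}, $\mathbb{L}=(G/N,V/W)$ is SAS. Finally, $[\mathfrak{L}_{\bar1},\mathfrak{L}_{\bar1}]=\mathfrak{g}/\mathfrak{n}$ and
\[0<\dim\mathfrak{g}/\mathfrak{n}<\dim G=\dim G/N=\dim\mathfrak{L}_{\bar0},\]
which gives \eqref{proper}. (The group $G/N$ is not of the excluded type, since $\mathrm{G}_2$ is the only type of dimension $14$.)
\end{proof}

\section{Supergroups with a highest weight odd component}

\subsection{Highest and lowest weight vectors}

Let $G$ be $\mathrm{SL}_2$ or $\mathrm{Sp}_4$, so that the longest element $w_0$ of the Weyl group is $-1$. Let $U^\pm$ be the unipotent radicals of opposite Borel subgroups containing $T$, and let $\mathfrak{u}^\pm$ be their Lie algebras. Let $V$ be a nonzero quotient of the Weyl module $V(\lambda)$. Its weight spaces of weights $\pm\lambda$ are lines $\Bbbk v_\pm$, interchanged by $w_0$. The module $V$ is spanned by $U^-v_+$, and hence also by $U^+v_-$.

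\begin{lm}\label{generate}
The vector $v_+\otimes v_-$ generates the $G$-module $V\otimes V$. If $V$ is irreducible over $\mathfrak{g}$, it also generates $V\otimes V$ over $\mathfrak{g}$.
\end{lm}
\begin{proof}
Let $M$ be the submodule it generates. Applying $U^+$, respectively the enveloping algebra of $\mathfrak{u}^+$, we get $v_+\otimes V\subseteq M$. So $\{u\in V\mid u\otimes V\subseteq M\}$ is a submodule containing $v_+$, and it equals $V$.
\end{proof}

Given a symmetric $G$-equivariant bracket $V\times V\to\mathfrak{g}$, put
\[c(v)=[v,v]v,\qquad J(u,v,w)=[u,v]w+[v,w]u+[w,u]v.\]
The map $J$ is symmetric and equivariant. By polarization, $c=0$ implies $J=0$.

\begin{lm}\label{jacobi}
Put $t=[v_+,v_-]\in\mathfrak{t}$, and assume that $[v_+,v_+]=0$ and $\lambda(t)=0$. Assume also that $V$ is spanned by $v_\pm$, by $\mathfrak{g}v_\pm$, and by weight vectors whose weights $\mu$ satisfy $\mu(t)=0$ and $\mu\pm\lambda\notin\Delta\cup\{0\}$. Then $(G,V)$ is a Harish-Chandra pair.
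\end{lm}
\begin{proof}
We first show that $J(v_+,v_-,w)=0$ for all $w$. We have $J(v_+,v_-,v_+)=2\lambda(t)v_+=0$. Applying $x\in\mathfrak{u}^-$, which kills $v_-$, gives $2J(v_+,v_-,xv_+)=0$. This covers $\Bbbk v_++\mathfrak{g}v_+=\Bbbk v_++\mathfrak{u}^-v_+$, and conjugation by $w_0$ covers $\Bbbk v_-+\mathfrak{g}v_-$. For the remaining weight vectors $w$ we have $[v_\pm,w]=0$ and $tw=0$.

Now $J=0$ by Lemma \ref{generate}. Since
\[c(u+v)=c(u)+J(u,u,v)+J(u,v,v)+c(v),\]
the zeros of $c$ form a $G$-submodule. It contains $v_+$, so $c=0$.
\end{proof}

Proportional nonzero brackets on $V$ define isomorphic pairs, because multiplying the vectors of $V$ by $a$ multiplies their brackets by $a^2$.

\subsection{The even part $\mathrm{SL}_2$}

Let $e,h,f$ be the standard basis of $\mathfrak{sl}_2$, and let $E=L(1)$ be the standard module with its alternating form. The pair of the connected supergroup $\mathrm{SpO}(2|1)$ is $(\mathrm{SL}_2,E)$, with the bracket determined by
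\begin{equation}\label{spo}
[u,v]w=\langle u,w\rangle v+\langle v,w\rangle u.
\end{equation}

\begin{tr}\label{sl2}
Let $\mathbb{G}$ be a non-split supergroup such that $G=\mathrm{SL}_2$ and $V$ is a highest weight module of weight $n$. Then one of the following holds, and both cases occur:
\begin{enumerate}
\item $n=1$, $V\simeq L(1)$ and $\mathbb{G}\simeq\mathrm{SpO}(2|1)$;
\item $n=p=3$, $V\simeq V(3)$ and $\mathbb{G}\simeq\mathrm{Aut}(\mathfrak{spo}(2|1))$.
\end{enumerate}
In the second case $\mathbb{G}$ is SAS, but $\mathfrak{G}\simeq\mathfrak{Der}(\mathfrak{spo}(2|1))$ is not simple.
\end{tr}

In \cite[Theorem 2.25]{bz} the unipotent radical is also assumed to be trivial, and $\mathbb{G}$ is identified with the identity component of the automorphism supergroup. The theorem shows that this assumption is unnecessary and that the automorphism supergroup is connected.

\begin{proof}
\emph{The possible modules.} By Lemma \ref{generate}, the bracket is determined by $[v_+,v_-]$, which is therefore a nonzero multiple of $h$. Thus $V$ determines $\mathbb{G}$ up to isomorphism. Rescale $v_-$ so that $[v_+,v_-]=h$, and put $y=ev_-$. Then
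\[[v_+,y]=[e,h]=-2e,\]
so $y\neq0$ and $n\geq1$. The value $n=1$ gives the first case.

Let $n\geq2$. Then $[v_+,v_+]=0$ by weights, so $0=J(v_+,v_-,v_+)=2nv_+$. Hence $p>0$ and $p\mid n$. In particular $fy=nv_-=0$ and $hy=2y$. If $n>3$, then $[y,y]=0$ because its weight is $4-2n<-2$, and
\[0=J(v_+,y,y)=-4ey.\]
So $e$ and $f$ both kill $y$, contradicting $hy\neq0$. Therefore $n=p=3$. The weights $-3,-1$ occur in $V$, hence so do $3,1$, and $V=V(3)$.

\emph{Existence.} Let $p=3$. Realize $V(3)$ as the space of symmetric tensors in $E^{\otimes3}$. It has the basis $v_+$, $x=fv_+$, $y=ev_-$, $v_-$. Restrict to it the symmetric equivariant bracket
\[[u\otimes v\otimes w,\ u'\otimes v'\otimes w']=\langle u,u'\rangle\langle v,v'\rangle[w,w'].\]
Then $[v_+,v_-]$ is a nonzero multiple of $h$, and Lemma \ref{jacobi} applies.

\emph{Identification.} Normalize again so that $[v_+,v_-]=h$. The space $S=\Bbbk x+\Bbbk y\simeq E$ is the unique maximal submodule of $V$. The quotient $V/S=L(3)$ is the Frobenius twist of $E$. We have $[x,y]=[f,[v_+,y]]=2h$. So the only proper nonzero submodule $S$ is not contained in $V^\perp$, and $\mathbb{G}$ is SAS by Theorem \ref{criterion}.

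By the first case, $\mathfrak{S}=\mathfrak{g}\oplus S\simeq\mathfrak{spo}(2|1)$. This is the Lie superalgebra of the normal supersubgroup $(G_1,S)$. Hence $\mathfrak{G}$ is not simple, and the adjoint action gives a morphism $\mathbb{G}\to\mathbb{A}=\mathrm{Aut}(\mathfrak{S})$. We check that it is an isomorphism of Harish-Chandra pairs.

For a commutative algebra $R$, an automorphism of $\mathfrak{S}\otimes R$ is determined by its restriction $g$ to $S\otimes R$, since $S$ generates $\mathfrak{S}$. By \eqref{spo} we have $[x,x]y=2\langle x,y\rangle x$, and applying $g$ gives $\det g=1$. So $\mathbb{A}_{ev}$ embeds in $\mathrm{SL}(S)$. The composite $G\to\mathbb{A}_{ev}\to\mathrm{SL}(S)$ is an isomorphism, hence so is $G\to\mathbb{A}_{ev}$.

The map $V\to\mathfrak{Der}(\mathfrak{S})_{\bar1}$ is injective, since its kernel is $T$-stable and $\mathfrak{g}$ kills none of $v_+,x,y,v_-$. Restriction to $S$ embeds $\mathfrak{Der}(\mathfrak{S})_{\bar1}$ in the six-dimensional $T$-module $\mathrm{Hom}(S,\mathfrak{g})$. If an odd derivation $D$ kills $x$, it kills $e\in\Bbbk[x,x]$ and $[e,y]\in\Bbbk x$, so $[e,Dy]=0$. Thus the map $x\mapsto0$, $y\mapsto h$, which has weight $1$, is not in the image. Neither is its conjugate under $w_0$, which has weight $-1$. Hence $\dim\mathfrak{Der}(\mathfrak{S})_{\bar1}\leq4=\dim V$.
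\end{proof}

\section{The $10|12$-dimensional SAS-supergroup}

Let $p=5$ and $G=\mathrm{Sp}_4$. We write weights in the standard coordinates. The simple roots are $\alpha_1=(1,-1)$ and $\alpha_2=(0,2)$, with Chevalley generators $e_i,f_i$. The other positive roots are $(1,1)$ and $(2,0)$. Put $\lambda=\omega_1+\omega_2=(2,1)$ and $V=L(\lambda)$. Since $\lambda$ is $p$-restricted, $V$ is irreducible over $\mathfrak{g}$ by Curtis' theorem \cite[II.3.15]{jan}.

\begin{tr}\label{brj}
Up to a scalar, there is exactly one nonzero $\mathfrak{g}$-equivariant bilinear map $V\times V\to\mathfrak{g}$. It is symmetric and $G$-equivariant, and it makes $(G,V)$ a Harish-Chandra pair. The corresponding supergroup is SAS of dimension $10|12$.
\end{tr}
\begin{proof}
\emph{The weights.} The only dominant weight below $\lambda$ is $(1,0)=\lambda-\alpha_1-\alpha_2$. Its weight space is spanned by $a=f_1f_2v_+$ and $b=f_2f_1v_+$. The Chevalley relations give
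\[e_1a=3f_2v_+,\qquad e_1b=f_2v_+,\qquad e_2a=f_1v_+,\qquad e_2b=2f_1v_+.\]
Since $p=5$, both $e_1$ and $e_2$ kill $a-3b$. By irreducibility,
\begin{equation}\label{relation}
f_1f_2v_+=3f_2f_1v_+.
\end{equation}
So all weight spaces of $V$ have dimension at most one. On the positive roots, $\langle\lambda,\alpha^\vee\rangle$ takes the values $1,1,3,2$, whence $x_{-\alpha}v_+\neq0$. Thus $\mathfrak{g}v_+$ contains nonzero vectors of weights $(1,2)$, $(2,-1)$, $(1,0)$, $(0,1)$, and $\mathfrak{g}v_-$ contains nonzero vectors of the opposite weights. The remaining weights are $\pm\lambda$ and $\pm\mu$, where $\mu=(1,-2)$. In particular, $\dim V=12$.

\emph{Uniqueness.} By Lemma \ref{generate}, a $\mathfrak{g}$-equivariant bracket is determined by $t=[v_+,v_-]$. This element centralizes $\mathfrak{t}$, so $t=\mathrm{diag}(t_1,t_2,-t_1,-t_2)$. Bracket \eqref{relation} with $v_-$, which is killed by $f_1$ and $f_2$. We get $[f_1,[f_2,t]]=3[f_2,[f_1,t]]$, that is, $\alpha_2(t)=-3\alpha_1(t)$. So $t_2=3t_1$. This proves uniqueness up to a scalar, and also gives
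\[\lambda(t)=5t_1=0,\qquad\mu(t)=-5t_1=0.\]

\emph{Existence.} The simple module $V$ is self-dual, so it carries a nondegenerate $G$-invariant form that is symmetric or alternating. The matrix $\sigma=\left(\begin{smallmatrix}0&I_2\\-I_2&0\end{smallmatrix}\right)$ represents $w_0$, and $\sigma^2=-I_4$ acts on $V$ as $-1$. Hence
\[0\neq\langle v_+,\sigma v_+\rangle=-\langle\sigma v_+,v_+\rangle,\]
and the form is alternating. The trace form of $\mathfrak{sp}_4$ is nondegenerate, so the usual moment map formula (cf. \cite{kos})
\[\mathrm{tr}([u,v]x)=\langle xu,v\rangle,\qquad x\in\mathfrak{g},\]
defines a nonzero symmetric $G$-equivariant bracket.

The weights $\lambda+\mu=(3,-1)$ and $\lambda-\mu=(1,3)$ are not roots. So Lemma \ref{jacobi} applies, and $(G,V)$ is a Harish-Chandra pair. Since $V$ is simple and nontrivial and the bracket is nonzero, this pair is SAS by Theorem \ref{criterion}.
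\end{proof}

This is the supergroup $\mathrm{BRJ}(2;5)$ of \cite{bz}. The simple Lie superalgebra $\mathfrak{brj}(2;5)$, which was not used in the proof, has even part $\mathfrak{sp}_4$ and odd part $L(\omega_1+\omega_2)$ (see \cite{bgl1, bgl2, eld2}). By the uniqueness of the bracket, it is the Lie superalgebra of $\mathrm{BRJ}(2;5)$.

\end{document}
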